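\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,stmaryrd,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prim}[1]{\llbracket #1\rrbracket}
\allowdisplaybreaks

\begin{document}
\title[The Dirichlet problem with conservative noise]
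{A short proof of well-posedness of the Dirichlet problem for nonlinear
diffusion equations with conservative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du, Liu and Wang established the existence, uniqueness and $L_1$-stability of
non-negative entropy solutions to degenerate diffusion equations with nonlinear
conservative noise and zero Dirichlet data. We give a short proof of their
theorem. It needs no strong entropy condition, no doubling of the time variable
and no shifted mollifiers, and it constructs the solution from semilinear
equations on the given probability space. The proof also covers initial data of
either sign, and its stability constant involves only the time horizon and the
Lipschitz constant of the source term.
\end{abstract}
\maketitle

\section{Introduction}

Let $D\subset\R^d$ be a smooth bounded domain. We study the problem
\begin{equation}\label{eq:strat}
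\begin{aligned}
\mathrm{d}u&=\big(\Delta\Phi(u)+\nabla\cdot G(x,u)+F(x,u)\big)\dd t
 +\nabla\cdot\sigma^k(x,u)\circ\mathrm{d}W^k(t)\quad\text{in }(0,T)\times D,\\
u(0,\cdot)&=\xi,\qquad u=0\quad\text{on }[0,T]\times\partial D.
\end{aligned}
\end{equation}
Here $\Phi$ is increasing, $W^1,W^2,\dots$ are independent Brownian motions on a
complete filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$,
and repeated indices are summed. The model case, with $\Phi(u)=u^m$ and $\sigma$
linear in $u$, describes a gas in a porous medium whose velocity has a random
component.

The entropy theory of \eqref{eq:strat} on the torus is due to Dareiotis and Gess
\cite{DG20}; for non-conservative noise see \cite{DGG19,DGT20}. Du, Liu and Wang
\cite{DLW22} solved the Dirichlet problem, and it is their main theorem that we
reprove. These works rely on a version of the strong entropy condition of Feng and
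Nualart \cite{FN08}, called the $(\star)$-property. It is verified for viscous
approximations, carried to the limit, and used to control an anticipating integral
that appears when time is doubled. In \cite{DLW22} the boundary is treated by a
partition of unity and shifted mollifiers, which call for two different forms of
the $(\star)$-property.

There is also a kinetic approach. Debussche and Vovelle \cite{DV10} showed, for
conservation laws, that It\^o's product rule for kinetic functions makes the strong
entropy condition unnecessary; see \cite{DHV16} for degenerate parabolic equations.
Conservative noise is treated by rough paths, for smoother $\sigma$, in \cite{FG19}
and, on domains, in \cite{Cli23}. Fehrman and Gess \cite{FG24} and, on domains,
Popat \cite{Pop24} allow square-root noise. They take $\sigma^k$ of product form and
$\Phi'>0$ on $(0,\infty)$, so that truncations of $u$ lie in $H^1$. Neither condition
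is imposed in \cite{DLW22}, and these results do not contain its theorem.

Our proof has two parts.
\begin{enumerate}
\item $L_1$-estimates: any subsolution can be compared with any supersolution, even
if both are measure-valued.
\item Approximation: solutions of semilinear equations converge to a measure-valued
solution. Comparing it with itself shows that it is a function.
\end{enumerate}
This scheme goes back to DiPerna \cite{DiP85}. We use the parametrized form of
\cite{EGH95}; stochastic versions appear in \cite{DV10,BVW12}.

Four observations make it short. First, on a lattice of levels, a regularization of
$(u-\tilde u)^+$ is an \emph{increasing} quadratic function of finitely many convex
entropies of $u$ and $\tilde u$. The finite-dimensional It\^o formula therefore
applies directly to the entropy inequalities. This gives the product rule of
\cite{DV10} without constructing a kinetic measure or an initial trace. Second, in
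the kinetic variables of \cite{LPT94}, both the diffusion and the noise are given by
divergence-free vector fields (cf.\ \cite{LPS14,FG19}), and all regularization errors
form one commutator in the sense of DiPerna and Lions \cite{DL89}. The parabolic
dissipation is used as in \cite{CP03}. For related commutator estimates see
\cite{Bou01,GM17}. Third, $u$ and $\Phi(u)$ have small averages on thin boundary
strips, so an interior inequality extends to $D$ by a cutoff depending on the
distance to $\partial D$. Such cutoffs are used in \cite{AI06,Pop24}. Fourth, if the
noise coefficient and its It\^o correction are frozen at the same function, the terms
quadratic in $\nabla u$ that they produce still cancel exactly. We update the frozen
function at stopping times, as in the pathwise construction of stochastic integrals
\cite{Kar95}. No quasilinear approximate equation has to be solved.

No result of the papers above is used in the proof. Apart from textbook analysis and
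stochastic calculus, we use the solvability of strongly monotone Lipschitz equations,
It\^o's formula for their solutions, and the compactness theorem for Young measures.
Each is stated where it is needed.

Section~\ref{sec:main} contains the definitions and the theorem.
Section~\ref{sec:L1} proves the comparison principle, Section~\ref{sec:approx} builds
the approximations, and Section~\ref{sec:proof} deduces the theorem. The commutator
estimate and the boundary estimate are proved in Section~\ref{sec:aux}.

We use the following notation. The set $\Omega_T=\Omega\times[0,T]$ carries the
predictable $\sigma$-field. Passing to $(\mathcal F_{t+})$ changes neither the
predictable subsets of $\Omega\times(0,T]$ nor the stochastic integrals, so we take
the filtration to be right-continuous. Points of $Z=D\times\R$ are written $z=(x,r)$,
and $\langle\cdot,\cdot\rangle$ is the integral of a product over $Z$. Subscripts,
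$\partial$, $\nabla_x$ and $\nabla_z$ denote partial derivatives of functions on $Z$,
while $\nabla$ acts on functions of $x$ alone, such as $G(x,u(x))$. We put
$\prim{\phi}(x,r)=\int_0^r\phi(x,s)\dd s$ and $\sd(x)=\operatorname{dist}(x,\partial D)$.
We fix an even smooth probability density $\rho$ supported in $(-\frac12,\frac12)$
and set $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$. Finally, $\varrho_\eps\ge0$ is a
standard mollifier on $\R^d$ supported in $\{|x|<\eps\}$.

\section{Entropy formulation and main results}\label{sec:main}

Set
\[
\fa=\sqrt{\Phi'},\quad g^{ik}=\sigma^{ik}_r,\quad h^k=\sigma^{ik}_{x_i},\quad
a^{ij}=\tfrac12g^{ik}g^{jk},\quad b^i=g^{ik}h^k,\quad f^i=G^i-\tfrac12b^i .
\]
Norms in the index $k$ are $l^2$-norms. The It\^o form of \eqref{eq:strat} is
\begin{equation}\label{eq:ito}
\begin{aligned}
\mathrm{d}u&=\big[\Delta\Phi(u)+\nabla\cdot\big(a(x,u)\nabla u+b(x,u)+f(x,u)\big)
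 +F(x,u)\big]\dd t\\
&\quad+\big(g^k(x,u)\cdot\nabla u+h^k(x,u)\big)\dd W^k .
\end{aligned}
\end{equation}
With initial value $\xi$ and zero boundary values, this problem is called
$\Pi(\Phi,\xi)$. All initial values belong to
$L_{m+1}(\Omega,\mathcal F_0;L_{m+1}(D))$, and the next three assumptions are in force
throughout.

\begin{assumption}\label{as:Phi}
The function $\Phi:\R\to\R$ is strictly increasing and differentiable, and $\Phi(0)=0$.
For some $m>1$ and $K>0$,
\[
\fa(0)\le K,\qquad |\fa'(r)|\le K|r|^{\frac{m-3}{2}}\ \ (r\ne0),\qquad
\fa(r)\ge K^{-1}\ \ (|r|\ge1).
\]
\end{assumption}

\begin{assumption}\label{as:coef}
The functions $F,G^i:Z\to\R$ and $\sigma^i:Z\to l^2$ are continuous. So are $G_r$,
$\nabla_xG$, $\nabla_xG_r$ and $\partial_r^q\nabla_x^l\sigma$ for $q\in\{1,2\}$,
$q+l\le3$. In addition:
\begin{enumerate}[label=(\alph*)]
\item $g$, $\nabla_xg$, $G_r$, $\nabla_xG_r$, $b_r$, $\nabla_xb_r$, $\nabla_xG(\cdot,0)$
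and $F(\cdot,0)$ are bounded;
\item for some $\beta\in(\frac12,1]$, $G_r$ and $b_r$ are $\beta$-H\"older in $r$,
uniformly in $x$;
\item $|F(x,r)-F(x,s)|\le N_0|r-s|$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:zero}
For $x\in D$, $h(x,0)=0$ and $G^i_{x_i}(x,0)+F(x,0)\ge0$.
\end{assumption}

\begin{rem}\label{rem:assumptions}
These conditions follow from \cite[Assumptions 2.1, 2.4 and 2.5]{DLW22}, with the same
$N_0$. Indeed, there $\beta>(2\bar\kappa)^{-1}\ge\frac12$, and $\nabla_xG(\cdot,0)$ is
H\"older continuous on $D$, hence bounded. Everything else is assumed there explicitly.
\end{rem}

We record some immediate consequences. Since $\fa'$ is integrable near $0$ and the
derivative $\Phi'$ cannot jump, $\fa$ is locally absolutely continuous. It is locally
H\"older with exponent $\gamma=1\wedge\frac{m-1}{2}$. Since $h^k=\prim{g^{ik}_{x_i}}$,
both $g$ and $h$ are $C^1$, and $h_{rr}$ is continuous. Moreover,
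\begin{equation}\label{eq:growth}
\begin{gathered}
\fa^2\le C(1+|r|)^{m-1},\qquad |h_r|+|f_r|+|\nabla_xf_r|\le C,\\
|h|+|b|\le C|r|,\qquad |f|+|\nabla_xf|+|F|\le C(1+|r|).
\end{gathered}
\end{equation}

Let $X,\mu\in L_1(\Omega_T)$, $\nu\in L_2(\Omega_T;l^2)$ and
$X^0\in L_1(\Omega,\mathcal F_0)$. We say that
\emph{$\mathrm{d}X\le\mu\dd t+\nu^k\dd W^k$ with initial value $X^0$} if, for each
$0\le\varphi\in C_c^\infty([0,T))$, almost surely
\begin{equation}\label{eq:weak}
-\int_0^TX\varphi'\dd t\le X^0\varphi(0)+\int_0^T\mu\varphi\dd t
 +\int_0^T\nu^k\varphi\dd W^k .
\end{equation}
Let $\mathcal E$ be the set of convex $\eta\in C^2(\R)$ with $\eta''$ compactly
supported. A pair $(\eta,\varrho)$ with $\eta\in\mathcal E$ and
$0\le\varrho\in C^\infty(\overline D)$ is \emph{admissible} if
$\varrho\in C_c^\infty(D)$ or $\eta'(0)=0$. To such a pair we attach the following
functions on $Z$:
\begin{equation}\label{eq:DN}
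\begin{aligned}
\cD&=\partial_{x_i}\Big(\prim{\fa^2\eta'}\varrho_{x_i}+\prim{a^{ij}\eta'}\varrho_{x_j}
 -\prim{f^i_r\eta'}\varrho\Big)-\eta'b^i\varrho_{x_i}
 +\Big(\eta'(f^i_{x_i}+F)+\tfrac12\eta''|h|^2\Big)\varrho,\\
\cN^k&=\eta'h^k\varrho-\partial_{x_i}\big(\prim{g^{ik}\eta'}\varrho\big).
\end{aligned}
\end{equation}
By \eqref{eq:growth}, $|\cD|\le C_{\eta,\varrho}(1+|r|)^m$ and
$|\cN|\le C_{\eta,\varrho}(1+|r|)$. Also,
\begin{equation}\label{eq:Dbound}
|\cD|\le C\|\eta''\|_\infty\|\varrho\|_{C^2}(1+|r|)^{m+1}\qquad\text{if }\eta'(0)=0.
\end{equation}

\begin{defn}\label{def:entropy}
A predictable process $u\in L_{m+1}(\Omega_T;L_{m+1}(D))$ is an \emph{entropy solution}
of $\Pi(\Phi,\xi)$ if the following hold, with $\int_x$ standing for
$\int_D\cdot\dd x$ and $P=\nabla\prim{\fa}(u)$.
\begin{enumerate}[label=(\roman*)]
\item For each $\phi\in C_b(\R)$, $\prim{\fa\phi}(u)$ belongs to
$L_2(\Omega_T;H_0^1(D))$ and has gradient $\phi(u)P$.
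\item For each admissible pair, with initial value $\int_x\eta(\xi)\varrho$,
\begin{equation}\label{eq:entropy}
\mathrm{d}\int_x\eta(u)\varrho\le\int_x\big(\cD(x,u)-\eta''(u)|P|^2\varrho\big)\dd t
 +\int_x\cN^k(x,u)\dd W^k .
\end{equation}
\end{enumerate}
\end{defn}

Expanding the derivatives in \eqref{eq:DN} gives exactly \cite[Definition 2.2]{DLW22}.
By Remark~\ref{rem:assumptions}, the next theorem therefore contains
\cite[Theorem 2.6]{DLW22}.

\begin{thm}\label{thm:main}
Let Assumptions \ref{as:Phi}--\ref{as:zero} hold, and let
$\xi,\tilde\xi\in L_{m+1}(\Omega,\mathcal F_0;L_{m+1}(D))$.
\begin{enumerate}[label=(\roman*)]
\item There is exactly one entropy solution $u$ of $\Pi(\Phi,\xi)$.
\item If $\xi\ge0$, then $u\ge0$ almost everywhere on $\Omega_T\times D$.
\item The entropy solution $\tilde u$ of $\Pi(\Phi,\tilde\xi)$ satisfies
\[
\operatorname*{ess\,sup}_{t\in[0,T]}\E\|(u(t)-\tilde u(t))^+\|_{L_1(D)}
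\le e^{N_0T}\,\E\|(\xi-\tilde\xi)^+\|_{L_1(D)} .
\]
\end{enumerate}
\end{thm}

For the proof we let solutions depend on an extra variable $\alpha\in(0,1)$. From now
on $\int_x$ means $\int_D\int_0^1\cdot\dd\alpha\dd x$, and $\int_y$ is the same integral
in a second pair of variables.

\begin{defn}\label{def:gen}
Let $u\in L_{m+1}$ and $P\in L_2$ be functions on $\Omega_T\times D\times(0,1)$, with
values in $\R$ and $\R^d$, such that for each $\phi\in C_b(\R)$
\begin{equation}\label{eq:chain}
\int_0^1\prim{\fa\phi}(u)\dd\alpha\in L_2(\Omega_T;H_0^1(D)),\qquad
\nabla\int_0^1\prim{\fa\phi}(u)\dd\alpha=\int_0^1\phi(u)P\dd\alpha .
\end{equation}
We call $(u,P)$ a \emph{generalized solution} with initial value $\xi$ if
Definition~\ref{def:entropy}(ii) holds. We call it a \emph{subsolution}
(\emph{supersolution}) if that condition holds whenever $\varrho\in C_c^\infty(D)$ and
$\eta$ is non-decreasing (non-increasing).
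\end{defn}

An entropy solution is a generalized solution that does not depend on $\alpha$. A
generalized solution is both a subsolution and a supersolution.

\section{Product rule and $L_1$-estimates}\label{sec:L1}

In this section $(u,P)$ is a subsolution with initial value $\xi$, and
$(\tilde u,\tilde P)$ is a supersolution with initial value $\tilde\xi$. Define
\[
\chi=\int_0^1\one_{\{r<u\}}\dd\alpha,\qquad
\tilde\chi=\int_0^1\one_{\{r>\tilde u\}}\dd\alpha,\qquad
\chi^0=\one_{\{r<\xi\}},\qquad\tilde\chi^0=\one_{\{r>\tilde\xi\}} .
\]
The quantity to be estimated is
\begin{equation}\label{eq:distance}
\langle\chi(t),\tilde\chi(t)\rangle=\int_D\int_0^1\int_0^1
\big(u(t,x,\alpha)-\tilde u(t,x,\alpha')\big)^+\dd\alpha\dd\alpha'\dd x .
\end{equation}
We shall see that the entropy inequalities act on $\chi$ and $\tilde\chi$ through one
linear operator $L$, and that $\E[\chi\tilde\chi]$ satisfies an inequality with the same
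operator. The boundary enters only afterwards, through the choice of a test function.

\subsection{Linear form of the entropy inequalities}

The vector fields $V^k=(g^k,-h^k)$ on $Z$ are divergence-free. So are
$\fa(r)e_1,\dots,\fa(r)e_d$, where $e_i$ is the unit vector in the direction $x_i$. Let
$(U_j)$ list the fields $\fa e_i$ and $V^k/\sqrt2$, and put
\[
A=\sum_jU_j\otimes U_j=
\begin{pmatrix}\fa^2I+a&-b/2\\-b^{\mathsf T}/2&|h|^2/2\end{pmatrix},\qquad
B=(-G_r,\ G^i_{x_i}+F).
\]
Define
\begin{equation}\label{eq:L}
L\zeta=\nabla_z\cdot(A\nabla_z\zeta+B\zeta)
=A:\nabla_z^2\zeta+c\cdot\nabla_z\zeta+F_r\zeta ,
\end{equation}
where $F_r$ is the weak derivative, $|F_r|\le N_0$, and
\[
c^i=a^{ij}_{x_j}-\tfrac12b^i_r-G^i_r\quad(i\le d),\qquad
c^{d+1}=f^i_{x_i}+h^kh^k_r+F .
\]
For $i\le d$, $c^i$ is bounded, and locally it is Lipschitz in $x$ and $\beta$-H\"older
in $r$. The function $c^{d+1}$ is continuous, locally Lipschitz in $r$, and bounded by
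$C(1+|r|)$.

\begin{lem}\label{lem:linear}
Let $\eta\in\mathcal E$ be smooth, $0\le\varrho\in C_c^\infty(D)$ and
$\zeta(x,r)=|\eta'(r)|\varrho(x)$. If $\eta$ vanishes near $-\infty$, then
$\int_x\eta(u)\varrho=\langle\chi,\zeta\rangle$ and
\[
\mathrm{d}\langle\chi,\zeta\rangle\le
\Big(\langle\chi,L\zeta\rangle-\int_x\zeta_r(x,u)|P|^2\Big)\dd t
-\langle\chi,V^k\cdot\nabla_z\zeta\rangle\dd W^k .
\]
If $\eta$ vanishes near $+\infty$, then
$\int_x\eta(\tilde u)\varrho=\langle\tilde\chi,\zeta\rangle$ and
\[
\mathrm{d}\langle\tilde\chi,\zeta\rangle\le
\Big(\langle\tilde\chi,L\zeta\rangle+\int_x\zeta_r(x,\tilde u)|\tilde P|^2\Big)\dd t
-\langle\tilde\chi,V^k\cdot\nabla_z\zeta\rangle\dd W^k .
\]
The initial values are $\langle\chi^0,\zeta\rangle$ and
$\langle\tilde\chi^0,\zeta\rangle$.
\end{lem}

\begin{proof}
In the first case $\eta$ is non-decreasing and $\zeta=\eta'\varrho$. Differentiating
\eqref{eq:DN} gives $\cN^k_r=-V^k\cdot\nabla_z\zeta$ and
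\[
\cD_r=\partial_{x_i}\big(\fa^2\zeta_{x_i}+a^{ij}\zeta_{x_j}-f^i_r\zeta\big)
+\partial_r\big(-b^i\zeta_{x_i}+(f^i_{x_i}+F)\zeta+\tfrac12|h|^2\zeta_r\big)=L\zeta .
\]
For $r$ near $-\infty$, only the $x$-divergences remain in \eqref{eq:DN}, and they
integrate to zero over $D$. Hence $\int_x\cD(x,u)=\langle\chi,\cD_r\rangle$ and
$\int_x\cN^k(x,u)=\langle\chi,\cN^k_r\rangle$, and the claim is \eqref{eq:entropy}. In
the second case $\zeta=-\eta'\varrho$, and we integrate in $r$ from $+\infty$ instead.
\end{proof}

\subsection{Product rule}

Inequalities of the form \eqref{eq:weak} can be composed with increasing functions.

\begin{lem}\label{lem:ito}
Suppose that $\mathrm{d}X_i\le\mu_i\dd t+\nu_i^k\dd W^k$ with initial value $X_i^0$, for
$i=1,\dots,N$, and that the vectors $X$ and $X^0$ take values in a closed convex set
$\mathcal C\subset\R^N$. Let $Q$ be a quadratic polynomial whose first partial
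derivatives are non-negative and bounded on $\mathcal C$. Then, for almost every $t$,
\[
\E Q(X(t))\le\E Q(X^0)+\E\int_0^t
\Big(\partial_iQ(X)\mu_i+\tfrac12\partial_{ij}Q\,\nu_i^k\nu_j^k\Big)\dd s .
\]
\end{lem}

\begin{proof}
Let $I_i(t)=X_i^0+\int_0^t\mu_i\dd s+\int_0^t\nu_i^k\dd W^k$. After an integration by
parts, \eqref{eq:weak} reads $\int_0^T(I_i-X_i)\varphi'\dd t\le0$. By separability,
almost surely this holds for all $0\le\varphi\in C_c^\infty([0,T))$ at once. Thus
$I_i-X_i$ agrees for almost every $t$ with a non-negative, non-decreasing,
right-continuous process $\Lambda_i$ on $[0,T)$. This process is adapted, because
$\Lambda_i(t)=\lim_nn\int_t^{t+1/n}(I_i-X_i)\dd s$.

The semimartingale $Y=I-\Lambda$ equals $X$ almost everywhere, so it stays in
$\mathcal C$, as do its left limits. Since $Q$ is increasing on $\mathcal C$, we have
$Q(Y(0))\le Q(X^0)$, and every jump of $Q(Y)$ is non-positive. The continuous part of
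$\Lambda$ also contributes a non-positive term to It\^o's formula for $Q(Y)$. Therefore
\[
Q(Y(t))\le Q(X^0)+\int_0^t\partial_iQ(Y(s-))\dd I_i(s)
+\frac12\int_0^t\partial_{ij}Q\,\nu_i^k\nu_j^k\dd s .
\]
Taking expectations proves the lemma.
\end{proof}

We now choose the mollifier. Fix $\theta$ with
$\max\{1/\beta,\,2/(1+\gamma)\}<\theta<2$, and let $\delta=\eps^\theta$. As $\eps\to0$,
\begin{equation}\label{eq:scales}
\delta\le\delta^\beta=o(\eps),\qquad\delta^{1+\gamma}=o(\eps^2),\qquad\eps^2=o(\delta).
\end{equation}
For $\zeta\in C_c^\infty(Z)$, define
\begin{gather*}
J(x,r)=\varrho_\eps(x)\,\frac1\delta\int_{r-\delta/2}^{r+\delta/2}\rho_\delta(s)\dd s,
\qquad J_w=J(\cdot-w),\\
\Theta[\zeta](z,z')=\int_Z\zeta(w)J_w(z)J_w(z')\dd w .
\end{gather*}
The product rule will produce the following operator on $Z\times Z$:
\[
\cL=L_z+L_{z'}+2\sum_j\big(U_j(z)\cdot\nabla_z\big)\big(U_j(z')\cdot\nabla_{z'}\big).
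\]

\begin{lem}\label{lem:kato}
For each $0\le\psi\in C_c^\infty(D)$ and almost every $t$,
\begin{equation}\label{eq:kato}
\E\langle\chi\tilde\chi(t),\psi\rangle\le\E\langle\chi^0\tilde\chi^0,\psi\rangle
+\E\int_0^t\langle\chi\tilde\chi,L\psi\rangle\dd s .
\end{equation}
\end{lem}

\begin{proof}
Let $R\ge2$. Choose an even $\vartheta\in C_c^\infty((-3R,3R))$ that equals $1$ on
$[-R,R]$, is non-increasing on $[0,\infty)$, and satisfies $|\vartheta'|\le1/R$ and
$|\vartheta''|\le C/R^2$. Put $\zeta(x,r)=\psi(x)\vartheta(r)$, and take $\eps<1$
smaller than the distance from $\operatorname{supp}\psi$ to $\partial D$. Constants below
may depend on $\psi$ and on the two pairs, but not on $R$ or $\eps$. For
$w=(\bar x,\bar r)$ with $\bar x\in\operatorname{supp}\psi$, set
\begin{align*}
p&=\langle\chi,J_w\rangle,&q&=\langle\tilde\chi,J_w\rangle,\\
\pi&=\int_xJ_w(x,u)|P|^2,&\tilde\pi&=\int_xJ_w(x,\tilde u)|\tilde P|^2,\\
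\mu&=\langle\chi,LJ_w\rangle+\partial_{\bar r}\pi,&
\tilde\mu&=\langle\tilde\chi,LJ_w\rangle-\partial_{\bar r}\tilde\pi,\\
\nu^k&=-\langle\chi,V^k\cdot\nabla_zJ_w\rangle,&
\tilde\nu^k&=-\langle\tilde\chi,V^k\cdot\nabla_zJ_w\rangle .
\end{align*}
Define $p^0,q^0$ in the same way from $\chi^0,\tilde\chi^0$.

\emph{Step 1: the lattice.} We claim that, for almost every $t$,
\begin{equation}\label{eq:product}
\E\langle\zeta,pq(t)\rangle\le\E\langle\zeta,p^0q^0\rangle
+\E\int_0^t\langle\zeta,q\mu+p\tilde\mu+\nu^k\tilde\nu^k\rangle\dd s+\frac CR .
\end{equation}
Fix $\bar x$ and $r_0\in[0,\delta)$. For $j\in\mathbb Z$, let $r_j=r_0+j\delta$,
$w_j=(\bar x,r_j)$ and $\vartheta_j=\vartheta(r_j)$. With
$\eta_\delta=\rho_\delta*(\cdot)^+$, consider the entropies
\[
X_j=\int_x\eta_\delta\big(u-r_j+\tfrac\delta2\big)\varrho_\eps(x-\bar x),\qquad
Y_j=\int_x\eta_\delta\big(r_j-\tfrac\delta2-\tilde u\big)\varrho_\eps(x-\bar x).
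\]
Lemma~\ref{lem:linear} applies to each of them. By the definition of $J$,
\[
p_j\coloneqq\frac{X_j-X_{j+1}}{\delta}=p(w_j),\qquad
q_j\coloneqq\frac{Y_{j+1}-Y_j}{\delta}=q(w_j).
\]
The coefficients in Lemma~\ref{lem:linear} are linear in the test function. Hence the
same difference quotients of the drift coefficients are $\mu(w_j)$ and $\tilde\mu(w_j)$,
and those of the noise coefficients are $\nu(w_j)$ and $\tilde\nu(w_j)$.

Consider the polynomial
\[
Q(X,Y)=\delta\sum_j\vartheta_jp_jq_j+\sum_j(\vartheta_{j-1}-\vartheta_j)^+X_j
+\sum_j(\vartheta_j-\vartheta_{j-1})^+Y_j ,
\]
which involves finitely many variables. Our processes and their initial values lie in
the closed convex set given by $0\le p_j\le p_{j-1}\le1$ and $0\le q_{j-1}\le q_j\le1$.
On that set the derivatives (no summation over $j$)
\begin{align*}
\partial Q/\partial X_j&=\vartheta_jq_j-\vartheta_{j-1}q_{j-1}
 +(\vartheta_{j-1}-\vartheta_j)^+,\\
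\partial Q/\partial Y_j&=\vartheta_{j-1}p_{j-1}-\vartheta_jp_j
 +(\vartheta_j-\vartheta_{j-1})^+
\end{align*}
are non-negative and bounded. Apply Lemma~\ref{lem:ito}, and integrate the result against
$\delta^{-1}\psi(\bar x)\dd\bar x\dd r_0$. By Fubini's theorem the integrated inequality
holds for almost every $t$. The first sum in $Q$ gives the three expectations in
\eqref{eq:product}.

After the integration in $\bar x$, the other two sums equal
$\int_x(\eta_+(u)+\eta_-(\tilde u))\,\psi*\varrho_\eps$, where $\eta_\pm\in\mathcal E$
are non-negative and vanish near $0$. The translates of $\rho_\delta$ along the lattice
have disjoint supports and $|\vartheta_j-\vartheta_{j-1}|\le\delta/R$, so
$\eta_\pm''\le C/R$. We discard the value of these sums at time $t$ and their
dissipation, both of which have the favourable sign. Their initial value and, by
\eqref{eq:Dbound}, the rest of their drift contribute at most $C/R$. This proves
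\eqref{eq:product}.

\emph{Step 2: the dissipation.} We have $\partial_{\bar r}p=-\int_xJ_w(x,u)$ and
$\partial_{\bar r}q=\int_yJ_w(y,\tilde u)$. Since $J_w$ is a function of $x$ times a
function of $r$, \eqref{eq:chain} gives
\[
\langle\chi,\fa\nabla_xJ_w\rangle=-\int_xJ_w(x,u)P,\qquad
\langle\tilde\chi,\fa\nabla_xJ_w\rangle=\int_yJ_w(y,\tilde u)\tilde P .
\]
The inequality $|P|^2+|\tilde P|^2\ge2P\cdot\tilde P$ now yields
\begin{align*}
\tilde\pi\,\partial_{\bar r}p-\pi\,\partial_{\bar r}q
&=-\int_x\int_yJ_w(x,u)J_w(y,\tilde u)\big(|P|^2+|\tilde P|^2\big)\\
&\le2\langle\chi,\fa\nabla_xJ_w\rangle\cdot\langle\tilde\chi,\fa\nabla_xJ_w\rangle .
\end{align*}
The right side and $\nu^k\tilde\nu^k$ together make up the mixed term of $\cL$.
Integration by parts in $\bar r$ gives
\[
\langle\zeta,q\,\partial_{\bar r}\pi-p\,\partial_{\bar r}\tilde\pi\rangle
=\langle\zeta,\tilde\pi\,\partial_{\bar r}p-\pi\,\partial_{\bar r}q\rangle
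-\langle\psi\vartheta',q\pi-p\tilde\pi\rangle .
\]
Consequently,
\begin{equation}\label{eq:doubled}
\langle\zeta,q\mu+p\tilde\mu+\nu^k\tilde\nu^k\rangle
\le\iint\chi(z)\tilde\chi(z')\,\cL\Theta[\zeta]\dd z\dd z'
+\frac CR\int_x\big(|P|^2+|\tilde P|^2\big).
\end{equation}

\emph{Step 3: the limits.} Insert \eqref{eq:doubled} into \eqref{eq:product} and let
$\eps\to0$ along a sequence. By Lemma~\ref{lem:comm} and bounded convergence, we obtain
\eqref{eq:kato} with $\zeta$ in place of $\psi$ and an error $C/R$. Next let
$R\to\infty$. We have $L\zeta=L\psi$ for $|r|<R$, and $|L\zeta|\le C(1+\fa^2)$ by
\eqref{eq:growth} and the bounds on $c$. Moreover,
\begin{equation}\label{eq:dom}
\int_\R(1+\fa^2)\chi\tilde\chi\dd r\le
\int_0^1\big(|u|+|\Phi(u)|+|\tilde u|+|\Phi(\tilde u)|\big)\dd\alpha ,
\end{equation}
because $\chi\tilde\chi\le\chi\one_{\{r\ge0\}}+\tilde\chi\one_{\{r<0\}}$. Dominated
convergence gives \eqref{eq:kato}.
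\end{proof}

\subsection{$L_1$-estimates}

\begin{thm}\label{thm:comparison}
For almost every $t\in[0,T]$,
\[
\E\langle\chi(t),\tilde\chi(t)\rangle\le e^{N_0t}\,\E\|(\xi-\tilde\xi)^+\|_{L_1(D)} .
\]
\end{thm}

\begin{proof}
Let $0<3\lambda<\ell$, with $\ell$ so small that $\sd$ is smooth on $\{\sd\le2\ell\}$.
Take $\psi=\kappa(\sd)$, where
$\kappa=\rho_\lambda*\min\{\ell^{-1}(\cdot-2\lambda)^+,1\}$. Then
$\psi\in C_c^\infty(D)$, $0\le\psi\le1$, and $\psi=1$ on $\{\sd\ge2\ell\}$. Also,
\[
0\le\kappa'(\sd)\le\ell^{-1}\one_{\{\sd<2\ell\}},\qquad
\kappa''(\sd)\le C(\ell\lambda)^{-1}\one_{\{\sd<3\lambda\}} .
\]
In
\[
L\psi=\kappa''(\sd)\big(\fa^2+a^{ij}\sd_{x_i}\sd_{x_j}\big)
+\kappa'(\sd)\big(\fa^2\Delta\sd+a^{ij}\sd_{x_ix_j}+c^i\sd_{x_i}\big)+F_r\psi
\]
the coefficient of $\kappa''$ is non-negative, so the upper bound on $\kappa''$ suffices:
\[
L\psi\le N_0+C(1+\fa^2)\Big(\frac1{\ell\lambda}\one_{\{\sd<3\lambda\}}
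+\frac1\ell\one_{\{\sd<2\ell\}}\Big).
\]
Use this in \eqref{eq:kato}. By \eqref{eq:dom} and Lemma~\ref{lem:trace}, the contribution
of the first indicator vanishes as $\lambda\to0$, and then that of the second vanishes as
$\ell\to0$. Thus, for almost every $t$,
\[
\E\langle\chi(t),\tilde\chi(t)\rangle\le\E\|(\xi-\tilde\xi)^+\|_{L_1(D)}
+N_0\int_0^t\E\langle\chi,\tilde\chi\rangle\dd s ,
\]
and Gronwall's lemma applies.
\end{proof}

\section{Approximation}\label{sec:approx}

We use two classical facts from the variational theory. In this section $\|\cdot\|$ is
the $L_2(D)$-norm, and $(\cdot,\cdot)$ is the pairing of $H^{-1}(D)$ with $H_0^1(D)$.

\smallskip\noindent\textbf{Solvability} (\cite{KR81}; see \cite[Theorem 4.2.4]{LR15}).
Let $\mathbb A:H_0^1(D)\to H^{-1}(D)$ and $\mathbb B:H_0^1(D)\to L_2(D;l^2)$ depend
predictably on $(\omega,t)$. Assume that, uniformly in $(\omega,t)$, they are Lipschitz
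and bounded at $0$, and that for some $\lambda>0$
\begin{equation}\label{eq:monotone}
2(\mathbb Au-\mathbb Au',u-u')+\|\mathbb Bu-\mathbb Bu'\|^2
\le-\lambda\|\nabla(u-u')\|^2+C\|u-u'\|^2 .
\end{equation}
Then, for $\xi\in L_2(\Omega,\mathcal F_0;L_2(D))$, the equation
$\mathrm{d}u=\mathbb Au\dd t+\mathbb B^ku\dd W^k$, $u(0)=\xi$, has a unique continuous
adapted $L_2(D)$-valued solution in $L_2(\Omega_T;H_0^1(D))$.

\smallskip\noindent\textbf{It\^o's formula} (\cite{Par75}; see \cite[Theorem 3.1]{Kry13}).
For this solution and each admissible pair, $\eta'(u)\varrho$ lies in $H_0^1(D)$ for
almost every $(\omega,t)$, and
\[
\mathrm{d}\int_x\eta(u)\varrho=\Big[\big(\mathbb Au,\eta'(u)\varrho\big)
+\frac12\int_x\eta''(u)|\mathbb Bu|^2\varrho\Big]\dd t
+\int_x\eta'(u)\varrho\,\mathbb B^ku\dd W^k .
\]

For $n\in\mathbb N$, let $\fa_n=(\fa\wedge n)\vee n^{-1}$. Given a predictable
$L_2(D)$-valued process $v$, write $\bar\fa_n=\fa_n(v)$, $\bar g=g(x,v)$ and
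$\bar a=a(x,v)$. Consider the semilinear equation
\begin{equation}\label{eq:frozen}
\begin{aligned}
\mathrm{d}u&=\big[\nabla\cdot\big(\bar\fa_n^2\nabla u+\bar a\nabla u
 +\bar g^kh^k(x,u)+f(x,u)\big)+F(x,u)\big]\dd t\\
&\quad+\big(\bar g^k\cdot\nabla u+h^k(x,u)\big)\dd W^k,\qquad u(0)=\xi .
\end{aligned}
\end{equation}
Whatever $v$ is, for all $p\in\R^d$ and $y\in l^2$ we have
\begin{equation}\label{eq:cancel}
-2(\bar ap+\bar g^ky^k)\cdot p+\sum_k(\bar g^k\cdot p+y^k)^2=|y|^2 .
\end{equation}
The barred coefficients are bounded, and $f,h,F$ are Lipschitz in $r$ and bounded at
$r=0$. So \eqref{eq:cancel} and Young's inequality give \eqref{eq:monotone} with
$\lambda=n^{-2}$, and \eqref{eq:frozen} has a unique solution $S(v)$. If $v=v'$ up to a
stopping time, then $S(v)=S(v')$ up to that time. This follows from It\^o's formula for
$\|S(v)-S(v')\|^2$, \eqref{eq:monotone} and Gronwall's lemma.

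\begin{prop}\label{prop:freeze}
Let $\Xi(v)=(\fa_n(v),g(\cdot,v))$. There is a predictable $v_n$ such that $u_n=S(v_n)$
satisfies, almost surely,
\begin{equation}\label{eq:close}
\sup_{t\le T}\|\Xi(u_n(t))-\Xi(v_n(t))\|\le n^{-3}.
\end{equation}
\end{prop}

\begin{proof}
Since $\fa_n$ and $g$ are bounded and continuous, $\Xi$ is continuous from $L_2$ to $L_2$.
Start with $\tau_0=0$ and $v^0\equiv\xi$, and define recursively $u^j=S(v^j)$,
\begin{align*}
\tau_{j+1}&=T\wedge\inf\big\{t\ge\tau_j:\|\Xi(u^j(t))-\Xi(u^j(\tau_j))\|\ge n^{-3}\big\},\\
v^{j+1}&=v^j\one_{[0,\tau_{j+1}]}+u^j(\tau_{j+1})\one_{(\tau_{j+1},T]} .
\end{align*}
Let $v_n$ equal $v^j$ on $[0,\tau_{j+1}]$ for each $j$, and zero outside the union of
these intervals. Then $v_n$ is predictable, and $u_n=S(v_n)$ equals $u^j$ on
$[0,\tau_{j+1}]$. In particular, $v_n=u_n(\tau_j)$ on $(\tau_j,\tau_{j+1}]$. The path
$\Xi(u_n)$ is uniformly continuous on $[0,T]$, and its increment over
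$[\tau_j,\tau_{j+1}]$ has norm $n^{-3}$ whenever $\tau_{j+1}<T$. Hence almost surely
$\tau_j=T$ for some $j$, and \eqref{eq:close} follows.
\end{proof}

From now on, bars refer to $v=v_n$. Put $P_n=\bar\fa_n\nabla u_n$, and let $\cD_n$ be
$\cD$ with $\fa_n$ in place of $\fa$.

\begin{prop}\label{prop:approx}
We have
\begin{equation}\label{eq:apriori}
\sup_n\E\int_0^T\int_x\big(|u_n|^{m+1}+|P_n|^2\big)\dd t<\infty .
\end{equation}
For each admissible pair,
\begin{equation}\label{eq:approx}
\begin{aligned}
\mathrm{d}\int_x\eta(u_n)\varrho
&=\Big[\int_x\big(\cD_n(x,u_n)-\eta''(u_n)|P_n|^2\varrho\big)+\mathcal R_n\Big]\dd t\\
&\quad+\Big[\int_x\cN^k(x,u_n)+\mathcal S_n^k\Big]\dd W^k ,
\end{aligned}
\end{equation}
where $\mathcal R_n\to0$ in $L_2(\Omega_T)$ and $\mathcal S_n\to0$ in $L_2(\Omega_T;l^2)$.
\end{prop}

\begin{proof}
Unbarred functions are evaluated at $(x,u_n)$. Apply It\^o's formula, use
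\eqref{eq:cancel} with $p=\nabla u_n$ and $y=h$, and note that $f(\cdot,u_n)\in H^1(D)$.
The drift is
\[
\int_x\Big[-\eta'\big(\bar\fa_n^2\nabla u_n+\bar a\nabla u_n+\bar g^kh^k\big)
 \cdot\nabla\varrho+\eta'\big(f_r\cdot\nabla u_n+f^i_{x_i}+F\big)\varrho
 +\eta''\big(\tfrac12|h|^2-|P_n|^2\big)\varrho\Big],
\]
and the noise coefficient is $\int_x\eta'(\bar g^k\cdot\nabla u_n+h^k)\varrho$. Removing
the bars, while keeping $P_n$, leaves the errors
\begin{align*}
\mathcal R_n&=-\int_x\eta'\big((\bar\fa_n^2-\fa_n^2)\nabla u_n+(\bar a-a)\nabla u_n
 +(\bar g^k-g^k)h^k\big)\cdot\nabla\varrho,\\
\mathcal S_n^k&=\int_x\eta'\varrho\,(\bar g^k-g^k)\cdot\nabla u_n .
\end{align*}
Let $\Upsilon$ be either of the two vector fields whose divergence appears in $\cD_n$ and
$\cN^k$. It is $C^1$, with $\Upsilon(x,0)=0$, $|\Upsilon_r|\le C_n$ and
$|\nabla_x\Upsilon|\le C_n|r|$. Hence $\Upsilon(\cdot,u_n)\in H_0^1(D)$, and
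$\int_x\Upsilon^i_{x_i}=-\int_x\Upsilon_r\cdot\nabla u_n$. This identity turns the
remaining terms into those of \eqref{eq:approx}.

For \eqref{eq:apriori}, take $\varrho=1$, so that $\mathcal R_n=0$. Define $\eta$ by
\[
\eta(0)=\eta'(0)=0,\qquad\eta''(r)=(1+|r|)^{m-1}(1-|r|/M)^+ .
\]
Since $\eta''(r)/r^{m-1}$ is non-increasing for $r>0$, we have $r\eta''\le m\eta'$ there.
Integrating gives $r\eta'\le(m+1)\eta$. As $\eta$ is even, \eqref{eq:growth} yields
\[
|\cD_n|\le C\big((1+|r|)|\eta'|+r^2\eta''\big)\le C(1+\eta),
\]
with $C$ independent of $n$ and $M$. Take expectations in \eqref{eq:approx}, apply
Gronwall's lemma, and let $M\to\infty$. Monotone convergence gives \eqref{eq:apriori}.

Finally, $\fa_n\ge1/n$ and \eqref{eq:apriori} imply
\begin{equation}\label{eq:H1}
\|u_n\|_{L_2(\Omega_T;H^1(D))}\le Cn ,
\end{equation}
while $\fa_n\le n$ and \eqref{eq:close} imply
$|\mathcal R_n|+|\mathcal S_n|\le Cn^{-2}\|u_n\|_{H^1(D)}$. Both errors therefore have
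$L_2$-norm $O(1/n)$.
\end{proof}

\section{Existence and Uniqueness}\label{sec:proof}

We use the compactness theorem for Young measures \cite{Bal00}, with the limiting kernel
written as an image of Lebesgue measure on $(0,1)$ \cite[Lemma 3.22]{Kal02}.

\smallskip\noindent\textbf{Young measures.}
Let $(y_n)$ be bounded in $L_1(\mathcal O;\R^N)$, where $\mathcal O$ is a finite measure
space. There are a subsequence and a measurable $y:\mathcal O\times(0,1)\to\R^N$ such that
\begin{equation}\label{eq:young}
\Psi(\cdot,y_n)\rightharpoonup\int_0^1\Psi(\cdot,y(\cdot,\alpha))\dd\alpha
\quad\text{weakly in }L_1(\mathcal O)
\end{equation}
for every Carath\'eodory function $\Psi$ for which the left side is uniformly integrable.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem~\ref{thm:comparison} and \eqref{eq:distance} give the estimate in (iii) for any two
entropy solutions, and hence uniqueness.

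For (ii), let $\eta$ be non-decreasing. By Assumption~\ref{as:zero}, $\cN(x,0)=0$ and
\[
\cD(x,0)=\eta'(0)\big(G^i_{x_i}+F\big)(x,0)\,\varrho(x)\ge0 .
\]
So $(0,0)$ is a subsolution with initial value $0$. Comparing it with an entropy solution
$u$ gives $\E\|(-u(t))^+\|_{L_1(D)}\le e^{N_0t}\E\|(-\xi)^+\|_{L_1(D)}$, which vanishes
when $\xi\ge0$.

It remains to prove existence. Apply \eqref{eq:young} to $y_n=(u_n,P_n)$ on
$\Omega_T\times D$, and call the limit $(u,P)$. Using
$\Psi(r,p)=(|r|^{m+1}+|p|^2)\wedge M$ and letting $M\to\infty$, we deduce from
\eqref{eq:apriori} that $u\in L_{m+1}$ and $P\in L_2$. We check that $(u,P)$ is a
generalized solution. By \eqref{eq:growth},
\[
\sup_r\,(1+|r|)^{-m}\big(|\fa_n-\fa|+|\fa_n^2-\fa^2|\big)(r)\to0 .
\]
So, for $\phi\in C_b(\R)$, replacing $\fa_n$ by $\fa$ in $\prim{\fa_n\phi}(u_n)$ or in
$\cD_n(x,u_n)$ makes an error that tends to zero in $L_1(\Omega_T\times D)$.

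The function $w_n=\prim{\fa_n\phi}(u_n)$ takes values in $H_0^1(D)$, and
\[
\nabla w_n=\phi(u_n)P_n+\phi(u_n)\big(\fa_n(u_n)-\bar\fa_n\big)\nabla u_n .
\]
The last term tends to zero in $L_1$ by \eqref{eq:close} and \eqref{eq:H1}. Hence $w_n$
and $\nabla w_n$ converge weakly in $L_1$ to $w=\int_0^1\prim{\fa\phi}(u)\dd\alpha$ and
$w^*=\int_0^1\phi(u)P\dd\alpha$, both of which lie in $L_2$. It follows that, for almost
every $(\omega,t)$,
\[
\int_Dw\nabla\varrho\dd x=-\int_Dw^*\varrho\dd x\qquad
\text{for all }\varrho\in C_c^\infty(\R^d).
\]
Thus the extension of $w$ by zero is in $H^1(\R^d)$, so $w\in H_0^1(D)$
\cite[Proposition 9.18]{Bre11} and $\nabla w=w^*$. This is \eqref{eq:chain}.

Next fix an admissible pair and $0\le\varphi\in C_c^\infty([0,T))$. Replacing $|P_n|^2$ by
$|P_n|^2\wedge M$ in \eqref{eq:approx} gives an inequality of the form \eqref{eq:weak}.
The sequences $\eta(u_n)$, $\cD(x,u_n)$ and $\eta''(u_n)(|P_n|^2\wedge M)$ are bounded in
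$L_{(m+1)/m}$, so \eqref{eq:young} applies to them. It also applies to each component of
$\cN(x,u_n)$. Being bounded in $L_2(\Omega_T;l^2)$, the sequence $\int_x\cN(x,u_n)$
therefore converges weakly in that space to $\int_x\cN(x,u)$. The Lebesgue and It\^o
integrals are bounded linear maps, so every term of the inequality converges weakly in
$L_1(\Omega)$. Weak limits preserve almost sure inequalities. Letting $M\to\infty$, we
obtain \eqref{eq:entropy}.

Now apply Theorem~\ref{thm:comparison} with $(u,P)$ in both roles. By \eqref{eq:distance},
$u$ does not depend on $\alpha$. Taking $\phi=1$ in \eqref{eq:chain} gives
$\nabla\prim{\fa}(u)=\int_0^1P\dd\alpha$, and then \eqref{eq:chain} becomes
Definition~\ref{def:entropy}(i). Since
$|\nabla\prim{\fa}(u)|^2\le\int_0^1|P|^2\dd\alpha$, Definition~\ref{def:entropy}(ii) holds
as well. Hence $u$ is an entropy solution.
\end{proof}

\section{Some auxiliary estimates}\label{sec:aux}

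The two lemmas below use only the notation of the preceding sections and the properties
of the coefficients. The first is deterministic.

\begin{lem}\label{lem:comm}
Let $\zeta\in C_c^\infty(Z)$. Let $\chi,\tilde\chi:Z\to[0,1]$ be measurable, with
$\tilde\chi$ non-decreasing in $r$. Then
\[
\lim_{\eps\to0}\iint\chi(z)\tilde\chi(z')\,\cL\Theta[\zeta]\dd z\dd z'
=\langle\chi\tilde\chi,L\zeta\rangle .
\]
For small $\eps$, the integral is bounded independently of $\eps$, $\chi$ and
$\tilde\chi$.
\end{lem}

\begin{proof}
Write $z=(x,r)$ and $z'=(y,s)$. For small $\eps$, all kernels below are supported where
$|x-y|\le2\eps$, $|r-s|\le2\delta$, and $z,z'$ lie in a fixed compact set $Z_0\subset Z$.
The operator $\cL-L_z$ is in divergence form with respect to $z'$, by \eqref{eq:L} and
because the $U_j$ are divergence-free. Hence
\[
\int\cL\Theta[\zeta]\dd z'=L(\zeta*J)\to L\zeta\quad\text{uniformly}.
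\]
It is therefore enough to show that
\[
\mathcal I_\eps=\iint\chi(z)\big(\tilde\chi(z')-\tilde\chi(z)\big)
\cL\Theta[\zeta]\dd z\dd z'
\]
is uniformly bounded and tends to zero.

For a function $\phi$ on $Z$, put $\hat\phi=\phi(z')-\phi(z)$. Let $\partial'$ denote
derivatives in $z'$, and let the indices $\mu,\nu$ run from $1$ to $d+1$. Substituting
$\partial_\mu\Theta[\zeta]=\Theta[\partial_\mu\zeta]-\partial'_\mu\Theta[\zeta]$ gives
\begin{equation}\label{eq:expand}
\begin{aligned}
\cL\Theta[\zeta]&=A^{\mu\nu}(z)\Theta[\partial_\mu\partial_\nu\zeta]
 +c^\mu(z)\Theta[\partial_\mu\zeta]+\big(F_r(z)+F_r(z')\big)\Theta[\zeta]\\
&\quad+\hat c^\nu\partial'_\nu\Theta[\zeta]
 +2U_j^\mu(z)\hat U_j^\nu\,\partial'_\nu\Theta[\partial_\mu\zeta]
 +\hat U_j^\mu\hat U_j^\nu\,\partial'_\mu\partial'_\nu\Theta[\zeta].
\end{aligned}
\end{equation}
Each kernel $\Theta$ here satisfies
$|\nabla_y^n\partial_s^l\Theta|\le C\eps^{-d-n}\delta^{-1-l}$.

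Consider first the terms containing $\hat\fa$, namely
$2\fa(r)\hat\fa\,\partial_{y_i}\Theta[\zeta_{x_i}]+\hat\fa^2\Delta_y\Theta[\zeta]$. We have
$|\hat\fa|\le C\delta^\gamma$, and on bounded intervals
$\int|\fa(r+\tau)-\fa(r)|\dd r\le C|\tau|$ for $|\tau|\le2$. So the $L_1(Z\times Z)$-norm
of these terms is at most $C(\delta/\eps+\delta^{1+\gamma}/\eps^2)$, which tends to zero by
\eqref{eq:scales}.

Let $M$ be the sum of the other terms of \eqref{eq:expand}. It is a finite linear
combination of products of a coefficient $\Gamma$ with a component of
$\nabla_y^n\partial_s^l\Theta$. On the support, $|\hat g|+|\hat h|\le C\eps$, and
$|\hat c^i|\le C(\eps+\delta^\beta)\le C\eps$ for $i\le d$. Also, $c^{d+1}$ is uniformly
continuous there, and $g_r$, $h_r$, $h_{rr}$, $c^{d+1}_r$ are bounded. This gives the
following uniform bounds.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
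(n,l)&\Gamma&|\Gamma|&|\partial_s^l\Gamma|\\\hline
(0,0)&A^{\mu\nu}(z),\ c^\mu(z),\ F_r(z)+F_r(z')&O(1)&O(1)\\
(1,0)&\hat c^i,\ V^{k\mu}(z)\hat g^{ik}&O(\eps)&O(\eps)\\
(2,0)&\hat g^{ik}\hat g^{jk}&O(\eps^2)&O(\eps^2)\\
(0,1)&\hat c^{d+1},\ V^{k\mu}(z)\hat h^k&o(1)&O(1)\\
(1,1)&\hat g^{ik}\hat h^k&O(\eps^2)&O(\eps)\\
(0,2)&\hat h^k\hat h^k&O(\eps^2)&O(1)
\end{array}
\]
The third column, with $\eps^2=o(\delta)$, bounds $M$. The fourth, after $l$ integrations
by parts in $s$, bounds its integral in $s$:
\begin{equation}\label{eq:M}
|M|\le o(1)\,\eps^{-d}\delta^{-2},\qquad\Big|\int_\R M\dd s\Big|\le C\eps^{-d}.
\end{equation}
Now split
\[
\tilde\chi(z')-\tilde\chi(z)=\big(\tilde\chi(y,s)-\tilde\chi(y,r)\big)
+\big(\tilde\chi(y,r)-\tilde\chi(x,r)\big).
\]
By monotonicity,
$\iint_{|r-s|\le2\delta}|\tilde\chi(y,s)-\tilde\chi(y,r)|\dd r\dd s\le4\delta^2$. With the
first bound in \eqref{eq:M}, the first difference thus contributes $o(1)$ to
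$\mathcal I_\eps$, uniformly in $\chi$ and $\tilde\chi$. The second difference does not
depend on $s$. By the second bound in \eqref{eq:M}, it contributes at most
\[
C\sup_{|e|\le2\eps}\int_{Z_0}|\tilde\chi(x+e,r)-\tilde\chi(x,r)|\dd x\dd r .
\]
This is uniformly bounded, and it tends to zero because translations are continuous in
$L_1$.
\end{proof}

\begin{lem}\label{lem:trace}
If $u\in L_{m+1}$ and $P\in L_2$ satisfy \eqref{eq:chain}, then
\[
\lim_{\ell\to0}\frac1\ell\,\E\int_0^T\int_x\one_{\{\sd<\ell\}}
\big(|u|+|\Phi(u)|\big)\dd t=0 .
\]
\end{lem}

\begin{proof}
For small $\ell$, integration along the normals to $\partial D$ shows that
$|\{\sd<\ell\}|\le C\ell$ and
\[
\int_{\{\sd<\ell\}}|w|\dd x\le C\ell\int_{\{\sd<\ell\}}|\nabla w|\dd x,\qquad
w\in H_0^1(D).
\]
Apply this to $w=\int_0^1\prim{\fa\phi_j}(u)\dd\alpha$, where
$\phi_j(r)=\operatorname{sgn}(r)\min\{\fa(r),j|r|,j\}$. Since
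$0\le\prim{\fa\phi_j}\uparrow|\Phi|$ and $|\phi_j|\le\fa$, letting $j\to\infty$ gives
\[
\frac1\ell\,\E\int_0^T\int_x\one_{\{\sd<\ell\}}|\Phi(u)|\dd t
\le C\,\E\int_0^T\int_x\one_{\{\sd<\ell\}}\fa(u)|P|\dd t .
\]
The right side tends to zero, because $\fa(u)$ and $P$ are square integrable. Finally,
$\Phi$ is strictly increasing, $\Phi(0)=0$, and $\Phi'\ge K^{-2}$ outside $(-1,1)$. So for
each $\lambda>0$ there is $C_\lambda$ with $|r|\le\lambda+C_\lambda|\Phi(r)|$. The term
with $|u|$ therefore has upper limit at most $C\lambda$, and $\lambda$ is arbitrary.
\end{proof}

\end{document}
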